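\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Integral magnitude homology of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55N35, 05C80, 05C12}

\keywords{Magnitude homology, random graph, diagonality, torsion.}

\begin{document}

\begin{abstract}
We study the magnitude homology of the Erd\H{o}s--R\'enyi graph $G(n,p)$ with integer coefficients. We prove that, with high probability, it is diagonal and torsion free in all degrees up to $m$ as soon as $np^2 \ge Cm^2\log n$, where $C$ is an absolute constant and $m$ may grow with $n$. For each fixed $m \ge 2$, the resulting density $\sqrt{\log n/n}$ is optimal up to a constant factor. The proof reduces the problem to chains running through disjoint layers of vertices, and then carries a rank inequality for random subgroups from each layer to the next. We also determine the leading order of the Betti numbers at lower densities, between consecutive critical exponents for the diameter.
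\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:introduction}

The \textit{magnitude} of a graph $G$ is a power series built from its path metric \cite{L}. It is the graded Euler characteristic of the \textit{magnitude homology} $H^\ell_k(G)$ \cite{H-W,L-S}, which is indexed by a degree $k$ and a length $\ell$. A graph is called \textit{diagonal} if $H^\ell_k(G) = 0$ whenever $k \neq \ell$. In this case the homology is free and can be read off from the magnitude. Diagonality is a condition over $\Z$: the groups $H^\ell_k(G)$ can have torsion \cite{K-Y,S-S}, and $G$ is diagonal precisely when its distance algebra is Koszul over every field \cite{A-I,I-M}.

\medskip

Asao, Hiraoka and Kanazawa \cite{A-H-K} took up the problem of deciding when the random graph $G(n,p)$ is diagonal. They found a phase transition at $p$ of order $1/n$, and showed that, with high probability,
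$$
G(n,p) \mbox{ is }
\left\{
\begin{array}{ll}
\mbox{not diagonal}, & (n^{-1} \ll p \ll n^{-3/4}) \\
\mbox{diagonal}. & (np^3 \ge (3+\epsilon)\log n)
\end{array}
\right.
$$
Diagonality therefore reappears at a second transition, whose location their work leaves open. Their result in the dense case rests on Gu's theorem that pawful graphs are diagonal \cite{Gu}. Pawfulness asks that certain triples of vertices have a common neighbour, and this accounts for the exponent $1/3$. More general combinatorial criteria are given in \cite{M-N-S-T,T-Y}.

In this paper we locate the second transition over $\Z$, up to a constant factor, in every bounded range of degrees. It takes place when \textit{pairs} of vertices have logarithmically many common neighbours. Our main result (Theorem \ref{thm:vanishing} and Corollary \ref{cor:degreewise}) is:

\begin{thm} \label{thm:main}
Let $n \ge 2$ and $m \ge 1$ be integers, and suppose that
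$$
np^2 \ge 12000\, m^2 \log n.
$$
Then, with probability at least $1 - 1/n$, the graph $G = G(n,p)$ has the following property for all $k \le m$: the group $H^\ell_k(G)$ is zero for every $\ell \neq k$, and is free for $\ell = k$.
\end{thm}

The number $m$ is allowed to depend on $n$. If $p \ge n^{-1/2+\epsilon}$, for instance, then the theorem covers all degrees up to a constant multiple of $n^\epsilon/\sqrt{\log n}$.

For fixed $m \ge 2$ the hypothesis is best possible apart from the constant, as the next result shows (Proposition \ref{prop:non_vanishing}).

\begin{thm} \label{thm:main_lower}
If $n^{-0.51} \le p \le \sqrt{\log n/(5n)}$, then $H^3_2(G(n,p)) \neq 0$ with high probability.
\end{thm}

At lower densities the bulk of the homology leaves the diagonal. An elementary comparison with a truncated polynomial ring tells us where it goes (Theorem \ref{thm:ranks}).

\begin{thm} \label{thm:main_ranks}
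Fix an integer $r \ge 2$, and suppose that $(np)^{r-1} \ll n \ll (np)^r$. For fixed $k$ and $\ell$ and any field $\F$, we have the convergence in probability
$$
\frac{\dim H^\ell_k(G(n,p); \F)}{n(np)^\ell}
\longrightarrow
\left\{
\begin{array}{ll}
1, & ((k,\ell) = (2q, qr) \mbox{ or } (2q+1, qr+1) \mbox{ with } q \ge 0) \\
0. & (\mbox{otherwise})
\end{array}
\right.
$$
\end{thm}

\medskip

We outline the proof of Theorem \ref{thm:main}. In a graph of diameter two, an off-diagonal chain contains a step of length two. Inserting a common neighbour into this step produces a chain whose boundary generally has new steps of length two on both sides. In a pawful graph the inserted vertex can be chosen so as to control these terms, but at our densities a typical triple has no common neighbour. We therefore do not look for explicit fillings.

We first show that it is enough to treat chains whose entries at different positions lie in disjoint layers of vertices. For these, diagonality follows once certain random subgroups generate a free abelian group. We prove this by exposing one layer at a time. The property passed from each layer to the next is a lower bound on the expected rank of the restriction of any space of linear functionals. It has the form of the dimension condition for Brascamp--Lieb inequalities \cite{B-C-C-T}, and it is stable under tensor products.

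Two ingredients are adapted from the work of Hoffman, Kahle and Paquette on random simplicial complexes \cite{H-K-P}. One is to shrink a space of functionals by independent trials. The other is to pass from fields to $\Z$ by bounding the number of primes that matter.

\medskip

Our results fall short of a full solution of the problem in two respects. Theorem \ref{thm:main} does not give diagonality in all degrees at once when $p$ is close to $n^{-1/2}$ (see Remark \ref{rem:limitation}), and we do not determine the best constant.

\bigskip

The paper is arranged as follows. In \S\ref{sec:preliminary}, we recall magnitude homology and establish the facts about restricted complexes and random subgroups that we need. The deterministic reduction to layers occupies \S\ref{sec:layers}. In \S\ref{sec:dense}, we prove Theorem \ref{thm:main}. Theorem \ref{thm:main_lower} and Theorem \ref{thm:main_ranks} are proved in \S\ref{sec:sparse}.


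\section{Preliminary}
\label{sec:preliminary}


\subsection{Magnitude homology}

Let $G$ be a finite connected simple graph with vertex set $V$ and path metric $d$. We write $N(v)$ for the set of neighbours of $v$. A \textit{$k$-chain} is a sequence $\langle x_0, \ldots, x_k \rangle$ of vertices with $x_{i-1} \neq x_i$ for all $i$. Its \textit{steps} are the numbers $d(x_{i-1}, x_i)$, and its \textit{length} is their sum.

Let $C^\ell_k(x,y)$ be the free abelian group on the $k$-chains of length $\ell$ with $x_0 = x$ and $x_k = y$. The boundary map is $\partial = \sum_{i=1}^{k-1}(-1)^i\partial_i$. Here $\partial_i$ deletes $x_i$ if
$$
d(x_{i-1}, x_i) + d(x_i, x_{i+1}) = d(x_{i-1}, x_{i+1}),
$$
and is zero otherwise. We denote the homology by $H^\ell_k(x,y)$. The magnitude homology of $G$ is $H^\ell_k(G) = \bigoplus_{x,y} H^\ell_k(x,y)$, see \cite{H-W}. Coefficients are in $\Z$ unless a field is displayed.

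We have $C^\ell_k(x,y) = 0$ for $k > \ell$, so that $H^\ell_\ell(G)$ is free. If $G$ has diameter at most two, then also $C^\ell_k(x,y) = 0$ for $\ell > 2k$.

\medskip

A \textit{$p$-random subset} of a finite set contains each element independently with probability $p$. The graph $G(n,p)$ has $n$ vertices and a $p$-random set of edges. ``With high probability'' means with probability tending to $1$ as $n \to \infty$, and $f \ll g$ means $f/g \to 0$. In all the ranges of $p$ that we consider, $G(n,p)$ is connected with high probability.


\subsection{Restricted complexes}

The \textit{position} of the entry $x_j$ in a chain $\langle x_0, \ldots, x_k \rangle$ is the length of $\langle x_0, \ldots, x_j \rangle$. When $\partial_i$ deletes an entry, the remaining entries keep their positions. Hence the following definition makes sense.

\begin{dfn}
Let $\ell \ge 1$, $x, y \in V$ and $U_1, \ldots, U_{\ell-1} \subset V$. We define
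$$
C(x, U_1, \ldots, U_{\ell-1}, y) \subset C^\ell_*(x,y)
$$
to be the subcomplex spanned by the chains in which, for $0 < i < \ell$, the entry of position $i$ belongs to $U_i$ if there is such an entry. We call this complex \textit{diagonal} if its homology vanishes in all degrees other than $\ell$.
\end{dfn}

For $\ell = 1$ the complex is always diagonal. The homology of a diagonal complex is free, because $\ell$ is the top degree.

\begin{lem} \label{lem:adding_vertex}
Let $0 < i < \ell$ and $v \in V \setminus U_i$. Suppose that the three complexes
\begin{align*}
C &= C(x, U_1, \ldots, U_{\ell-1}, y), \\
C' &= C(x, U_1, \ldots, U_{i-1}, v), \\
C'' &= C(v, U_{i+1}, \ldots, U_{\ell-1}, y)
\end{align*}
are diagonal. Then so is $\widetilde{C} = C(x, U_1, \ldots, U_i \cup \{ v \}, \ldots, U_{\ell-1}, y)$.
\end{lem}

\begin{proof}
The quotient $\widetilde{C}/C$ has as a basis the chains with the entry $v$ at position $i$. Deleting this entry gives an element of $C$. Therefore cutting each chain at position $i$ defines an isomorphism of complexes $\widetilde{C}/C \cong C' \otimes C''$. By the K\"unneth formula and the freeness noted above, the homology of $C' \otimes C''$ is concentrated in degree $i + (\ell - i) = \ell$. The long exact sequence of the pair finishes the proof.
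\end{proof}


\subsection{Random subgroups}
\label{subsec:random_subgroups}

In this subsection $M$ and $M'$ are free abelian groups of finite rank, and all random subgroups take finitely many values. For a field $\F$, a subspace $Y \subset \Hom(M, \F)$ and a subgroup $P \subset M$, we write $Y|_P \subset \Hom(P, \F)$ for the space of restrictions. Its dimension is monotone in $P$ and satisfies
\begin{equation} \label{eq:subadditive}
\dim Y|_{P + Q} \le \dim Y|_P + \dim Y|_Q.
\end{equation}

\begin{dfn}
Let $0 < \theta \le 1$. A random subgroup $P \subset M$ is \textit{$\theta$-spread} if
$$
\E \dim Y|_P \ge \theta \dim Y
$$
for every field $\F$ and every subspace $Y \subset \Hom(M, \F)$.
\end{dfn}

\begin{lem} \label{lem:basic_spread}
Suppose that $M$ is the sum of finitely many subgroups $Q_i$. Let $I$ be a random set of indices such that $\Prob(i \in I) \ge \theta$ for every $i$. Then $\sum_{i \in I} Q_i$ is $\theta$-spread.
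\end{lem}

\begin{proof}
Given $Y$, the evaluations at the elements of $\bigcup_i Q_i$ span the dual space of $Y$. Choose $\dim Y$ such elements whose evaluations form a basis. The dimension of the restriction of $Y$ to $\sum_{i \in I} Q_i$ is at least the number of chosen elements in this subgroup. Each of them belongs to it with probability at least $\theta$.
\end{proof}

\begin{lem} \label{lem:tensor}
Let $P \subset M$ and $P' \subset M'$ be independent random subgroups which are $\theta$-spread and $\theta'$-spread, respectively. Then $P \otimes P' \subset M \otimes M'$ is $\theta\theta'$-spread.
\end{lem}

\begin{proof}
We first show that $P \otimes M'$ is $\theta$-spread. Identify $M \otimes M'$ with $M^{\oplus s}$, and write the elements of $Y \subset \Hom(M^{\oplus s}, \F)$ as $(f_1, \ldots, f_s)$. We put
$$
Y_i = \{ f_i \mid (0, \ldots, 0, f_i, \ldots, f_s) \in Y \} \subset \Hom(M, \F).
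$$
Then $\dim Y = \sum_i \dim Y_i$. Lifting a basis of each $Y_i|_P$ to elements of $Y$ of the displayed form, we get a family whose restrictions to $P^{\oplus s}$ are in echelon form. Hence $\dim Y|_{P^{\oplus s}} \ge \sum_i \dim Y_i|_P$, and the claim follows by taking expectations.

We now condition on $P$, and apply the claim, with the two factors exchanged, to the space $Y|_{P \otimes M'}$ of functionals on $P \otimes M'$. This yields
$$
\E \dim Y|_{P \otimes P'} \ge \theta'\, \E \dim Y|_{P \otimes M'} \ge \theta\theta' \dim Y,
$$
as required.
\end{proof}

A subgroup of $\Z^R$ will be called \textit{elementary} if it consists of all integer solutions of a system of homogeneous linear equations with coefficients in $\{ 0, 1 \}$. The next lemma follows the method of \cite{H-K-P}.

\begin{lem} \label{lem:generation}
Let $M$ be a subgroup of $\Z^R$ with $R \ge 2$. Let $P \subset M$ be a $\theta$-spread random subgroup, all of whose values are elementary in $\Z^R$. For independent copies $P_1, \ldots, P_{2t}$ of $P$, we have
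$$
\Prob(P_1 + \cdots + P_{2t} \neq M) \le R^4 e^{-\theta t}.
$$
\end{lem}

\begin{proof}
Fix a field $\F$, and let $Y_i \subset \Hom(M, \F)$ be the annihilator of $P_1 + \cdots + P_i$. We have $\dim Y_{i+1} = \dim Y_i - \dim Y_i|_{P_{i+1}}$, and $P_{i+1}$ is independent of $Y_i$. Hence
\begin{equation} \label{eq:one_field}
\Prob(Y_t \neq 0) \le \E \dim Y_t \le R(1-\theta)^t \le R e^{-\theta t}.
\end{equation}

Taking $\F = \Q$, we see that $P_1 + \cdots + P_t$ has finite index in $M$, except with probability at most $Re^{-\theta t}$. Suppose that the index is finite, and let $s$ be the rank of $M$. By Cramer's rule, an elementary subgroup is rationally spanned by those of its vectors whose entries are at most $R!$ in absolute value. Thus $P_1 + \cdots + P_t$ contains $s$ independent vectors with this bound. Choose $s$ coordinates on which their determinant is non-zero. The projection to these coordinates is injective on $M$, so the index is at most the absolute value of this determinant, and hence at most $(R!)^{R+1}$. The number of primes dividing the index is therefore at most
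$$
R(R+1)\log_2 R \le R^3 - R.
$$

These primes are determined by $P_1, \ldots, P_t$. For each such prime $q$, we apply \eqref{eq:one_field} with $\F = \F_q$ to $P_{t+1}, \ldots, P_{2t}$. If all the resulting annihilators vanish, then the finite group $M/(P_1 + \cdots + P_{2t})$ has no quotient of prime order, and is trivial. The total probability of failure is at most $(1 + R^3 - R)Re^{-\theta t}$.
\end{proof}

For finite sets $B' \subset B$, let $\Lambda(B') \subset \Z^B$ be the group of vectors which are supported on $B'$ and whose entries add up to zero. We write $e_b$ for the standard basis vectors of $\Z^B$.

\begin{lem} \label{lem:sum_zero}
Let $0 < p \le 1$, $h = \lceil 2/p \rceil$ and $B = \{ 0, 1, \ldots, h \}$. If $B'$ is a $p$-random subset of $B$, then $\Lambda(B')$ is $(p/6)$-spread in $\Lambda(B)$.
\end{lem}

\begin{proof}
For any ordering $b_0, \ldots, b_h$ of $B$, the $h$ vectors $e_{b_i} - e_{b_{i-1}}$ generate $\Lambda(B)$. Choose the ordering and the index $i$ uniformly at random. By Lemma \ref{lem:basic_spread}, applied to each ordering, the subgroup $\Z(e_b - e_{b'})$ is $(1/h)$-spread for a uniformly random pair $b \neq b'$. Further, we have
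$$
\Prob(\lvert B' \rvert \le 1) = (1-p)^h(1 + hp) \le e^{-hp}(1 + hp) \le 3e^{-2} < 1/2.
$$
Conditionally on $\lvert B' \rvert \ge 2$, a uniformly random pair in $B'$ is uniformly distributed among the pairs in $B$. So $\Lambda(B')$ is $(1/(2h))$-spread, and $h \le 3/p$.
\end{proof}


\section{Reduction to disjoint layers}
\label{sec:layers}


\subsection{The case of a general graph}

Lemma \ref{lem:adding_vertex} allows us to enlarge the sets $U_i$ one vertex at a time. We use it to pass from disjoint sets to the whole of $V$. The endpoints are removed from these sets so that the edges exposed in \S\ref{sec:dense} will be independent.

\begin{prop} \label{prop:reduction}
Let $G$ be a finite connected graph, and $V_1, \ldots, V_L$ pairwise disjoint subsets of $V$. Suppose that
\begin{equation} \label{eq:layered}
C(x, V_{s+1} \setminus F, \ldots, V_{s+\ell-1} \setminus F, y)
\end{equation}
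is diagonal for all $F \subset V$ with $\lvert F \rvert \le 3$, all $x, y \in F$, and all $s \ge 0$ and $\ell \ge 1$ with $s + \ell \le L$. Then $H^\ell_k(G) = 0$ whenever $k \neq \ell$ and $\ell \le L$.
\end{prop}

\begin{proof}
We use induction on $\ell$, the cases $\ell \le 1$ being clear. Fix $x, y \in V$, and put $U_j = V_j \setminus \{ x, y \}$.

We first check that $C(v, U_{i+1}, \ldots, U_{\ell-1}, y)$ is diagonal for every $v \in V$ and $0 < i < \ell$. Let $F = \{ x, y, v \}$ and $U'_j = V_j \setminus F$. The complex $C(v, U'_{i+1}, \ldots, U'_{\ell-1}, y)$ is diagonal by hypothesis. It equals the complex in question unless $v \in U_j$ for some $i < j < \ell$, and this $j$ is then unique. In that case we add $v$ to $U'_j$ by Lemma \ref{lem:adding_vertex}. The lemma applies because
\begin{align*}
&C(v, U'_{i+1}, \ldots, U'_{j-1}, v), &
&C(v, U'_{j+1}, \ldots, U'_{\ell-1}, y)
\end{align*}
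are again of the form \eqref{eq:layered}.

We now start from the diagonal complex $C(x, U_1, \ldots, U_{\ell-1}, y)$. We enlarge $U_1$ to $V$ one vertex at a time, then $U_2$, and so on. When $v$ is added at position $i$, the complexes $C'$ and $C''$ in Lemma \ref{lem:adding_vertex} are
\begin{align*}
&C(x, V, \ldots, V, v) = C^i_*(x, v), &
&C(v, U_{i+1}, \ldots, U_{\ell-1}, y).
\end{align*}
The former is diagonal by induction, and the latter by the preceding paragraph. At the end we find that $C^\ell_*(x,y)$ is diagonal.
\end{proof}


\subsection{The case of diameter two}
\label{subsec:diameter_two}

Fix $\ell \ge 2$, vertices $x$ and $y$, and pairwise disjoint sets $W_1, \ldots, W_{\ell-1} \subset V \setminus \{ x, y \}$. We put $W_{-1} = \emptyset$, $W_0 = \{ x \}$ and $W_\ell = \{ y \}$. The following groups will turn out to be the groups of top cycles. Their definition uses only adjacency, and makes sense in any graph.

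\begin{dfn} \label{dfn:cycle_groups}
For $0 \le j \le \ell - 1$, we define groups $M_j = \bigoplus_{a \in W_j} K(a)$ and homomorphisms $\sigma_j : M_j \to M_{j-1}$ recursively, starting from $M_{-1} = 0$ and $M_0 = K(x) = \Z$.
\begin{itemize}
\item[(a)]
For $S \subset W_j$, we write $M_j[S] = \bigoplus_{a \in S} K(a)$. For $S \subset W_j$ and $S' \subset W_{j-1}$, we put
$$
K_j(S, S') = \{ z \in M_j[S] \mid \sigma_j(z) \in M_{j-1}[S'] \}.
$$

\item[(b)]
For $j \le \ell - 2$ and $b \in W_{j+1}$, we put
$$
K(b) = K_j(N(b) \cap W_j, N(b) \cap W_{j-1}) \subset M_j.
$$
The map $\sigma_{j+1} : \bigoplus_{b \in W_{j+1}} K(b) \to M_j$ is the sum of the inclusions.
\end{itemize}
\end{dfn}

\begin{rem} \label{rem:elementary}
Recursively, $M_j$ is a subgroup of $\Z^{W_0 \times \cdots \times W_j}$, and $\sigma_j$ is the summation over the last coordinate for $j \ge 1$. The conditions in (a) say that certain coordinates, and certain sums of coordinates, are zero. Hence $M_j$ and all the groups $K_j(S, S')$ are elementary.
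\end{rem}

\begin{prop} \label{prop:surjectivity}
Let $G$ have diameter at most two, and assume that $x \neq y$ or $\ell \ge 3$. Suppose that
\begin{equation} \label{eq:surjectivity}
\sigma_j(M_j[N(b) \cap W_j]) = M_{j-1}
\end{equation}
for all $1 \le j \le \ell - 1$ and $b \in W_{j+1}$. Then $C(x, W_1, \ldots, W_{\ell-1}, y)$ is diagonal.
\end{prop}

\begin{proof}
For $1 \le j \le \ell$ and $b \in W_j$, put $D_j(b) = C(x, W_1, \ldots, W_{j-1}, b)$, and let $D_0(x) = \Z\langle x \rangle$. We prove by induction on $j$ that the homology of $D_j(b)$ is concentrated in degree $j$. We also prove, for $j < \ell$, that its group of $j$-cycles is $K(b)$. Here $(z_a)_a \in K(b)$ corresponds to the chain obtained by appending $b$ to $\sum_a z_a$. Both claims are clear for $j = 0, 1$.

Let $j \ge 1$ and $b \in W_{j+1}$. The last step of a chain in $D_{j+1}(b)$ is $1$ or $2$. If it is $2$, then the penultimate entry cannot be deleted, since the diameter is at most two. Such chains therefore span a subcomplex. Our assumptions give $b \notin W_{j-1}$, so a vertex $w \in W_{j-1}$ is at distance two from $b$ exactly when $w \notin N(b)$. We obtain a short exact sequence
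$$
0 \to \bigoplus_{w \in W_{j-1} \setminus N(b)} D_{j-1}(w)[1]
\to D_{j+1}(b) \to
\bigoplus_{a \in N(b) \cap W_j} D_j(a)[1] \to 0,
$$
where $[1]$ raises the degree by one. By induction, the quotient has homology only in degree $j+1$, and the subcomplex only in degree $j$. The connecting homomorphism deletes the penultimate entry. Up to the sign $(-1)^j$, it is the composite
$$
M_j[N(b) \cap W_j] \xrightarrow{\ \sigma_j\ } M_{j-1}
\longrightarrow M_{j-1}[W_{j-1} \setminus N(b)]
$$
of $\sigma_j$ and the projection. It is surjective by \eqref{eq:surjectivity}, and its kernel is $K(b)$ when $j + 1 < \ell$. This completes the induction.
\end{proof}

\begin{rem} \label{rem:closed}
If $x = y$ and $\ell \le 3$, then a chain of length $\ell$ from $x$ to $y$ has no step larger than $1$. So every restricted complex is diagonal in this case.
\end{rem}


\section{Magnitude homology above the threshold}
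\label{sec:dense}

It remains to verify \eqref{eq:surjectivity} in $G(n,p)$. The idea is to prove, by induction on $j$, that $K_j(S, S')$ is $(p/8)$-spread in $M_j$ for $p$-random $S$ and $S'$. For the inductive step, we test $M_j$ against about $2/p$ auxiliary vertices. A vertex of $W_j$ has independent edges towards the earlier layers and towards the auxiliary vertices. It thus contributes a tensor product of two independent subgroups, and Lemma \ref{lem:tensor} gives a spread of order $p^2$. This is where the quantity $np^2$ enters.


\subsection{A decomposition of cycles}

We keep the notation of \S\S\ref{subsec:diameter_two}, and fix $1 \le j \le \ell - 1$. Let $B = \{ 0, \ldots, h \}$ with $h \ge 1$. Suppose that sets $S_b \subset W_j$ and $S'_b \subset W_{j-1}$ are given for $b \in B$. For $a \in W_j$, we put $B_a = \{ b \in B \mid a \in S_b \}$, and consider the condition
\begin{equation} \label{eq:tensor_condition}
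\sum_{a \in W_j} K(a) \otimes \Lambda(B_a) = M_{j-1} \otimes \Lambda(B).
\end{equation}

\begin{lem} \label{lem:decomposition}
If \eqref{eq:tensor_condition} holds, then:
\begin{itemize}
\item[(a)]
$\sigma_j(M_j[S_0]) = M_{j-1}$;

\item[(b)]
$K_j(\bigcup_b S_b, \bigcup_b S'_b) \subset \sum_{b \in B} K_j(S_b, S'_b)$.
\end{itemize}
\end{lem}

\begin{proof}
An element of $K(a) \otimes \Lambda(B_a)$ is a family $(c^b_a)_{b \in B}$ in $K(a)$ with sum zero, in which $c^b_a = 0$ unless $a \in S_b$. Hence \eqref{eq:tensor_condition} has the following meaning. For every family $(u^b)_{b \in B}$ in $M_{j-1}$ with sum zero, there are $c^b \in M_j[S_b]$ such that
\begin{align*}
\sum_b c^b &= 0, &
\sigma_j(c^b) &= u^b \quad (b \in B).
\end{align*}
Since $u^0$ can be prescribed freely, (a) follows.

For (b), let $z$ belong to the left-hand side. By distributing the components of $z$ and of $\sigma_j(z)$, we can write
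\begin{align*}
z &= \sum_b z^b, \quad z^b \in M_j[S_b], &
\sigma_j(z) &= \sum_b w^b, \quad w^b \in M_{j-1}[S'_b].
\end{align*}
The elements $u^b = \sigma_j(z^b) - w^b$ add up to zero, so we can choose $c^b$ as above. Then $\sigma_j(z^b - c^b) = w^b$, which shows $z^b - c^b \in K_j(S_b, S'_b)$. The sum of these elements is $z$.
\end{proof}

From now on we take $h = \lceil 2/p \rceil$, and let the sets $S_b$ and $S'_b$ be independent $p$-random subsets, which are also independent of the graph.

\begin{lem} \label{lem:next_spread}
Fix the groups and maps of Definition \ref{dfn:cycle_groups} up to $M_j$. Suppose that \eqref{eq:tensor_condition} holds with probability at least $3/4$ over the choice of the sets $S_b$. Then $K_j(S_0, S'_0)$ is $(p/8)$-spread in $M_j$.
\end{lem}

\begin{proof}
Let $\mathcal{E}$ be the event \eqref{eq:tensor_condition}, and $\mathcal{E}_0$ the event $\sigma_j(M_j[S_0]) = M_{j-1}$. By Lemma \ref{lem:decomposition} (a), we have $\mathcal{E} \subset \mathcal{E}_0$. We put $P = K_j(\bigcup_b S_b, \bigcup_b S'_b)$.

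Condition on a set $S_0$ for which $\mathcal{E}_0$ holds. Because $M_{j-1}$ is free, $\sigma_j$ has a right inverse $\rho : M_{j-1} \to M_j[S_0]$. The group $M_j$ is the sum of the subgroups
\begin{align*}
Q_a &= (1 - \rho\sigma_j)(M_j[\{ a \}]) \quad (a \in W_j), &
Q_w &= \rho(M_{j-1}[\{ w \}]) \quad (w \in W_{j-1}).
\end{align*}
The group $Q_a$ lies in $M_j[S_0 \cup \{ a \}]$ and is annihilated by $\sigma_j$. Thus $Q_a \subset P$ if $a \in \bigcup_b S_b$. Similarly, $Q_w \subset P$ if $w \in \bigcup_b S'_b$. Each of these events has conditional probability at least $1 - (1-p)^h \ge 1 - e^{-2}$. By Lemma \ref{lem:basic_spread}, the subgroup $P$ is conditionally $(1 - e^{-2})$-spread.

Now let $Y \subset \Hom(M_j, \F)$. Using \eqref{eq:subadditive} and Lemma \ref{lem:decomposition} (b) for the first inequality, we get
\begin{align*}
(h+1)\, \E \dim Y|_{K_j(S_0, S'_0)}
&\ge \E\big[ 1_{\mathcal{E}} \dim Y|_P \big] \\
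&\ge \Prob(\mathcal{E}) \dim Y - \E\big[ 1_{\mathcal{E}_0} (\dim Y - \dim Y|_P) \big] \\
&\ge (3/4 - e^{-2}) \dim Y \ge \tfrac{1}{2} \dim Y.
\end{align*}
The lemma follows because $h + 1 \le 4/p$.
\end{proof}


\subsection{Exposure of the layers}

\begin{prop} \label{prop:exposure}
Let $np \ge 4$ and $2 \le \ell \le L$. Fix $x$, $y$ and $W_1, \ldots, W_{\ell-1}$ as in \S\S\ref{subsec:diameter_two}, and an integer $t \ge 1$ such that $\lvert W_j \rvert \ge 2t$ for $1 \le j \le \ell - 1$. Assume that $x \neq y$ or $\ell \ge 4$. Then $G(n,p)$ satisfies all the conditions \eqref{eq:surjectivity} with probability at least $1 - 5n\epsilon$, where
$$
\epsilon = n^{4L} e^{-p^2t/48}.
$$
\end{prop}

\begin{proof}
For $j = 1, \ldots, \ell - 1$, we expose at stage $j$ the edges between $W_j$ and $W_{j-1} \cup W_{j-2}$. No pair of vertices is examined twice. The first $j$ stages determine $M_j$, $\sigma_j$ and the function $K_j$. Let $\mathcal{S}_j$ be the event that $K_j(S, S')$ is $(p/8)$-spread in $M_j$ for independent $p$-random subsets $S$ and $S'$. This event depends only on the first $j$ stages. The event $\mathcal{S}_0$ always holds, since $K_0(S, \emptyset) = \Z$ with probability $p$.

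Condition on an outcome of the first $j - 1$ stages for which $\mathcal{S}_{j-1}$ holds. The subgroups $K(a) \subset M_{j-1}$ for $a \in W_j$ are then independent, identically distributed and $(p/8)$-spread. The sets $B_a$ are independent $p$-random subsets of $B$, and they are independent of the groups $K(a)$. By Lemma \ref{lem:tensor} and Lemma \ref{lem:sum_zero}, the groups
$$
K(a) \otimes \Lambda(B_a) \subset M_{j-1} \otimes \Lambda(B) \quad (a \in W_j)
$$
are independent copies of a $(p^2/48)$-spread random subgroup. By Remark \ref{rem:elementary} and the description in the proof of Lemma \ref{lem:decomposition}, they are elementary in $\Z^{W_0 \times \cdots \times W_{j-1} \times B}$. The number of coordinates is at least $2$, and at most $n^L$ because $\lvert B \rvert \le 4/p \le n$. By Lemma \ref{lem:generation}, the probability that \eqref{eq:tensor_condition} fails is at most $\epsilon$. This probability is taken over stage $j$ and the auxiliary sets together.

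We draw two conclusions, under the same conditioning.
\begin{itemize}
\item[(i)]
By Markov's inequality and Lemma \ref{lem:next_spread}, the event $\mathcal{S}_j$ fails with probability at most $4\epsilon$.

\item[(ii)]
For each $b \in W_{j+1}$, the set $N(b) \cap W_j$ is a $p$-random subset independent of the first $j$ stages. This includes the case $b = y = x$, for then $j = \ell - 1 \ge 3$, whereas the only pairs examined at $x$ have their other vertex in $W_1 \cup W_2$. Hence $N(b) \cap W_j$ has the same joint law with these stages as $S_0$. By Lemma \ref{lem:decomposition} (a), the condition \eqref{eq:surjectivity} for $b$ fails with probability at most $\epsilon$.
\end{itemize}
Considering the first $j$ at which something fails, we bound the total probability of failure by $\sum_{j=1}^{\ell-1} (4 + \lvert W_{j+1} \rvert)\epsilon \le 5n\epsilon$.
\end{proof}


\subsection{The vanishing theorem}

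\begin{thm} \label{thm:vanishing}
Let $n \ge 2$ and $L \ge 1$ be integers such that $np^2 \ge 3000\, L^2 \log n$. With probability at least $1 - 1/n$, the graph $G = G(n,p)$ has diameter at most two, and
$$
H^\ell_k(G) = 0 \quad \mbox{for all $k \neq \ell$ with $\ell \le L$}.
$$
\end{thm}

\begin{proof}
The hypothesis forces $n \ge 2000 L$ and $np \ge 4$. The probability that some two vertices have no common neighbour is at most $n^2(1-p^2)^{n-2} \le n^{-5}$.

Fix disjoint sets $V_1, \ldots, V_L$ of $\lfloor n/L \rfloor$ vertices each, and put $t = \lceil n/(4L) \rceil$. For $\lvert F \rvert \le 3$, we have $\lvert V_j \setminus F \rvert \ge n/L - 4 \ge 2t$. The number $\epsilon$ of Proposition \ref{prop:exposure} satisfies
$$
\epsilon \le n^{4L} \exp\left( - \frac{np^2}{192L} \right) \le n^{4L - 15L} \le n^{-11}.
$$
There are at most $9n^3L^2 \le 9n^5$ choices of $(F, x, y, s, \ell)$ in Proposition \ref{prop:reduction}. If $\ell = 1$, or if $x = y$ and $\ell \le 3$, then the complex \eqref{eq:layered} is automatically diagonal (Remark \ref{rem:closed}). To each of the other choices we apply Proposition \ref{prop:exposure} with $W_j = V_{s+j} \setminus F$. Outside an event of probability at most
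$$
n^{-5} + 9n^5 \cdot 5n \cdot n^{-11} = 46 n^{-5} \le 1/n,
$$
the diameter is at most two and \eqref{eq:surjectivity} holds for all these choices. Every complex \eqref{eq:layered} is then diagonal by Proposition \ref{prop:surjectivity}, and Proposition \ref{prop:reduction} gives the theorem.
\end{proof}

Theorem \ref{thm:main} is the following consequence.

\begin{cor} \label{cor:degreewise}
Let $n \ge 2$, $m \ge 1$ and $np^2 \ge 12000\, m^2 \log n$. With probability at least $1 - 1/n$, for all $k \le m$ the group $H^\ell_k(G(n,p))$ is zero for $\ell \neq k$ and free for $\ell = k$.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:vanishing} with $L = 2m$. In a graph of diameter at most two, there is no $k$-chain of length greater than $2k$.
\end{proof}

The remaining groups can be written down as well.

\begin{cor}
Let $G$ satisfy the conclusion of Theorem \ref{thm:vanishing}, and let $Z$ be the matrix $(u^{d(x,y)})_{x,y \in V}$ over $\Z[[u]]$. For $\ell \le L$, the group $H^\ell_\ell(x,y)$ is free, and its rank is $(-1)^\ell$ times the coefficient of $u^\ell$ in $(Z^{-1})_{xy}$.
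\end{cor}

\begin{proof}
The expansion $Z^{-1} = \sum_k (-1)^k (Z - I)^k$ identifies this coefficient with the Euler characteristic of $C^\ell_*(x,y)$, as in \cite{H-W,L}.
\end{proof}

\begin{rem} \label{rem:limitation}
One factor $L$ in Theorem \ref{thm:vanishing} comes from the division of $V$ into layers. The other comes from the logarithm of the rank in Lemma \ref{lem:generation}. For these two reasons, the argument reaches only finitely many lengths for given $n$ and $p$.
\end{rem}


\section{Magnitude homology below the threshold}
\label{sec:sparse}


\subsection{The second magnitude homology}

The obstruction we use is the familiar one carried by the $5$-cycle (cf.\ \cite{A-H-K,H-W}).

\begin{lem} \label{lem:obstruction}
Let $a, b, c, e$ be vertices of a connected graph $G$ with $d(a,c) = d(b,e) = 2$ and $d(a,e) \le 2$. Suppose that $N(a) \cap N(c) = \{ b \}$ and $N(b) \cap N(e) = \{ c \}$. Then $H^3_2(a,e)$ has positive rank.
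\end{lem}

\begin{proof}
The chain $\langle a, b, e \rangle$ has length $3$, and is a cycle because $d(a,e) \neq 3$. Let $\phi : C^3_2(a,e) \to \Z$ be the sum of the coefficients of $\langle a, b, e \rangle$ and $\langle a, c, e \rangle$. The only $3$-chain whose boundary involves either of them is $\langle a, b, c, e \rangle$, and its boundary is $\langle a, b, e \rangle - \langle a, c, e \rangle$. So $\phi$ vanishes on boundaries, while $\phi(\langle a, b, e \rangle) = 1$.
\end{proof}

\begin{prop} \label{prop:non_vanishing}
If $n^{-0.51} \le p \le \sqrt{\log n/(5n)}$, then $H^3_2(G(n,p))$ has positive rank with high probability.
\end{prop}

\begin{proof}
Choose $s = \lfloor n^{0.45} \rfloor$ disjoint sets $A_1, \ldots, A_s$ of $g = \lceil 1/p \rceil$ vertices each. Their union $A$ has at most $2n^{0.96}$ vertices. We expose the edges in three rounds.

The first round consists of the edges inside each $A_i$. Since $g \to \infty$ and $gp \to 1$, the number of $5$-cycles in $A_i$ is asymptotically Poisson with mean $1/10$ (see \cite[Chapter 3]{J-L-R}). By a first moment count, the probability that some set of at most six vertices of $A_i$ spans more edges than vertices is $o(1)$. Therefore, with high probability, at least $s/20$ of the sets $A_i$ contain a chordless $5$-cycle $(a_i, b_i, c_i, e_i, f_i)$ such that each of the pairs $\{ a_i, c_i \}$ and $\{ b_i, e_i \}$ has only one common neighbour in $A_i$. We fix one such cycle in each of these sets.

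The second round consists of the edges between $A$ and its complement. For each chosen cycle, the probability that neither pair has a common neighbour outside $A$ is at least $(1-p^2)^{2n} \ge n^{-2/5 - o(1)}$. These events are independent, so with high probability one of them occurs. Let $i$ be the first index for which it does.

The third round consists of all the remaining edges. The probability that one of the two pairs of the $i$th cycle has a common neighbour in $A \setminus A_i$ is at most $2 \lvert A \rvert p^2 = o(1)$. Thus Lemma \ref{lem:obstruction} applies to $a_i, b_i, c_i, e_i$ with high probability.
\end{proof}


\subsection{Higher magnitude homology}

\begin{thm} \label{thm:ranks}
Fix $r \ge 2$, $k$ and $\ell$, and suppose that $(np)^{r-1} \ll n \ll (np)^r$. Put $\chi = 1$ if $(k,\ell) = (2q, qr)$ or $(2q+1, qr+1)$ for an integer $q \ge 0$, and $\chi = 0$ otherwise. With high probability, we have
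$$
\dim H^\ell_k(G(n,p); \F) = (\chi + o(1))\, n(np)^\ell
$$
for every field $\F$.
\end{thm}

\begin{proof}
We may assume $\ell \ge 1$. Put $D = np$ and $w = nD^\ell$. As $D \gg n^{1/r}$, the Chernoff bound shows that all degrees are $(1 + o(1))D$ with high probability. There are then $(1 + o(1))w$ walks of length $\ell$, of which $O(w/D)$ repeat a vertex.

An \textit{ear} of a path is another path which has its ends on the given one, and shares with it no edge and no further vertex. We call a walk of length $\ell$ \textit{good} if it is a path without ears of length less than $r$. Given that a fixed sequence of distinct vertices is a path, the expected number of such ears is at most
$$
(\ell+1)^2 \sum_{s=1}^{r-1} n^{s-1}p^s = O(D^{r-1}/n) = o(1).
$$
By Markov's inequality, with high probability all but $o(w)$ walks are good. Every subwalk of length less than $r$ in a good walk is the unique shortest path between its ends.

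A good walk, together with a composition of $\ell$ into parts from $\{ 1, \ldots, r-1 \}$, determines a chain having these parts as its steps. Different data give different chains, and we call them good chains. Any other chain of length $\ell$ either lies on a walk which is not good, or has a step at least $r$. There are $o(w)$ chains of the first kind, and $O(n^2 D^{\ell - r}) = o(w)$ of the second kind.

Delete from the matrices of $\partial$ all the rows and columns indexed by chains which are not good. Over any field, this changes their sizes and ranks by $o(w)$. In what remains, two adjacent steps are merged exactly when their sum is less than $r$. So we are left with a direct sum, indexed by the good walks, of copies of the part of internal degree $\ell$ of the normalized bar complex computing $\mathrm{Tor}^T(\F, \F)$ for $T = \F[u]/(u^r)$. The minimal resolution of $\F$ over $T$ is given by multiplication by $u$ and $u^{r-1}$ alternately. Hence $\mathrm{Tor}^T_k(\F, \F)$ has dimension $\chi$ in internal degree $\ell$, and the theorem follows.
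\end{proof}

As an example, let us follow the group $H^3_2(G(n,p))$ as $p$ increases. For $n^{-2/3} \ll p \ll n^{-1/2}$, its rank is $(1 + o(1))n^4p^3$ with high probability. It is still non-zero when $np^2 = \frac{1}{5}\log n$. It vanishes once $np^2$ is a sufficiently large multiple of $\log n$, and so does every off-diagonal group of any prescribed degree.


\end{document}
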